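\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sem}{sem}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\pred}{pred}

\title{Polynomial Length Upper Bounds for Dag-Like\\ Semantic Refutations with Effectively Few Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the counting argument behind recent lower bounds for tree-like semantic proof systems has no dag-like counterpart. We let the lines of a refutation be random and count them by the quantity that enters a union bound, their maximal leakage. For tree-like refutations this costs only polylogarithmic factors in the line size. In contrast, \emph{every} family of unsatisfiable CNF formulas has dag-like refutations of polynomial length with effectively just one line more than there are possible clauses. We also answer a question of de Rezende, Engstr\"om, Ghannane and Risse by showing that no tree-like semantic system with $\exp(n^c)$ lines simulates resolution. We do not settle whether dag-like systems over a small \emph{fixed} set of lines are polynomially bounded.
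\end{abstract}

\section{Introduction}

A central aim of proof complexity is to show that no proof system has short refutations of all unsatisfiable formulas~\cite{CR79}. Most progress has come one system at a time, by arguments that exploit what the lines of that system look like. The recent lower bounds for dag-like resolution over parities~\cite{Bra26} and over polynomials~\cite{Pan26}, for instance, depend on the algebraic structure of the lines.

De Rezende, Engstr\"om, Ghannane and Risse~\cite{dREGR26} showed that for tree-like proofs no structure is needed. It is enough that the number of distinct lines is small compared with the number of formulas to be refuted. Their theorem covers tree-like Frege with short lines and tree-like threshold systems of high degree in one stroke. They close with two questions about dag-like proofs. Do such general lower bounds hold there too? And could every dag-like semantic system be simulated by a tree-like one with polynomially more lines?

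We answer the second question in the negative. We fall short of answering the first, but we prove a barrier for it. We isolate the property of a small set of lines that the counting argument uses. This property captures tree-like refutations almost exactly, and yet dag-like refutations with this property exist, in polynomial length, for all unsatisfiable formulas.

\subsection{Effective Line Counts}

View a line as the set of assignments that it rules out. In a \emph{semantic refutation} every line is an axiom or is contained in the union of two earlier lines, and the last line rules out everything. The system $\sem(\calF)$ requires all derived lines to lie in a family~$\calF$.

The argument of~\cite{dREGR26} uses $|\calF|$ in a union bound. A fixed tuple of a few lines is very unlikely to behave badly on a random formula, and there are only $|\calF|^i$ tuples of $i$ lines. The same bound is available in a more general setting. A \emph{scheme} for a family $\calA$ of formulas is a fixed dag together with, for each $A\in\calA$, a \emph{random} refutation $\pi$ of $A$ on this dag. For a set $I$ of nodes, let $\pi_I$ be the tuple of lines at~$I$ and put
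\[
  \Lambda(I)=\sum_g\ \max_{A\in\calA}\ \Pr[\pi_I=g\mid A].
\]
For a deterministic scheme this is the number of distinct tuples. In general $\log\Lambda(I)$ is known as the maximal leakage~\cite{IWK20}, and $\Lambda(I)$ can replace the number of tuples in any union bound. We say that the scheme has \emph{line count} at most $K$ if $\Lambda(I)\le K^{|I|}$ for all~$I$.

\subsection{Upper Bounds for Dag-Like Schemes}

Our main result is that dag-like schemes need hardly more lines than it takes to write down the axioms.

\begin{theorem}[informal]\label{thm:main-informal}
The family of all unsatisfiable $n$-variate formulas with $m$ clauses, drawn from a set of $M$ possible clauses, has a dag-like scheme of length $\poly(n,m)$ and line count $M+1$.
\end{theorem}

For $3$-CNF formulas this amounts to $O(\log n)$ bits per line. We prove more. Up to an exponentially small error, the joint distribution of any $r$ lines is determined by $r$ clauses of the formula, and each single derived line is independent of the formula. It follows that no lower bound for dag-like $\sem(\calF)$ can be proved by using $\calF$ only through union bounds over tuples of lines. The lines of our scheme are random sets without short descriptions, so we do not obtain an upper bound for any system $\sem(\calF)$.

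The construction follows, for each assignment, a path through the dag that stops at a falsified clause, and it hides where the path stops. The basic hiding step is the visual secret sharing of Bogdanov, Ishai, Viola and Williamson~\cite{BIVW16}. Repeating a step until the surviving mass is exponentially small is an idea from Beigel~\cite{Bei94} and from the separation of resolution from unary Sherali--Adams by G\"o\"os et al.~\cite{GHJ24}, which is the closest earlier work we know. The notion of simulating a few positions of a proof comes from zero-knowledge PCPs~\cite{KPT97}. Our contribution is a Markov chain whose stopping time can be forced into any residue class modulo $m$ without changing any low-degree statistic.

\subsection{Lower Bounds for Tree-Like Refutations}

One might suspect that schemes are simply too generous a model. For trees they are not.

\begin{theorem}[informal]\label{thm:round-informal}
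A tree-like scheme of length $L$ and line count $K$ can be turned into tree-like $\sem(\calF)$ refutations of length $3L$, for a single family $\calF$ with $\log|\calF|\approx\log^2L\cdot\log K$.
\end{theorem}

Hence the lower bounds of~\cite{dREGR26} transfer to tree-like schemes. Their clique formulas on $N$ vertices per block need length $N^{\Omega(\log N)}$ in tree-like schemes of line count $\exp(N^{2-\eps})$. By Theorem~\ref{thm:main-informal} they have dag-like schemes whose length and line count are both polynomial in~$N$.

Trees and dags are also exponentially far apart for fixed sets of lines.

\begin{theorem}[informal]\label{thm:sep-informal}
For every constant $c$ there is an explicit family of $n$-variate formulas with resolution refutations of size $\poly(n)$ such that, for any $\calF$ with $|\calF|\le\exp(n^c)$, almost all of them require length $2^{\Omega(n/\log n)}$ in tree-like $\sem(\calF)$.
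\end{theorem}

Resolution has only $3^n$ lines, so this answers the second question above. It also shows that tree-like Frege with line size $n^c$ does not simulate dag-like Frege with line size $O(\log n)$. The proof combines known tools: the pseudo-measure method~\cite{dRPR23,dREGR26}, pebbling formulas composed with indexing~\cite{RM99,BEGJ00}, and the Nullstellensatz design of~\cite{dRMNR21}.

\paragraph{Organization.} Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:schemes} we define schemes and prove Theorem~\ref{thm:round-informal}. In Section~\ref{sec:results} we state the main theorem and derive its consequences, and in Section~\ref{sec:proof} we prove it. Section~\ref{sec:sep} contains the proof of Theorem~\ref{thm:sep-informal}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base~$2$. We write $[n]=\{1,\dots,n\}$, and $(y)_i=y(y-1)\cdots(y-i+1)$ for the falling factorial. We use the hypercontractive inequality~\cite[Theorem 9.21]{OD14}: a polynomial $f$ of degree at most $i$ in independent uniform $\pm1$ variables satisfies $\|f\|_q\le q^{i/2}\|f\|_2$ for all $q\ge2$.

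\subsection{Proof Complexity}

A \emph{formula} is a list $A=(C_1,\dots,C_m)$ of clauses over $n$ variables, with repetitions allowed. A \emph{line} is a subset of $\{0,1\}^n$. The \emph{axioms} of $A$ are the sets of assignments falsifying its clauses.

Let $G$ be a dag with one sink in which every node has at most two \emph{premises}. A \emph{refutation of $A$ on $G$} assigns a line to each node so that
\begin{itemize}
\item each source gets an axiom of $A$,
\item the line of every other node is contained in the union of the lines of its premises, and
\item the sink gets $\{0,1\}^n$.
\end{itemize}
The \emph{length} is the number of nodes and the \emph{depth} is the length of a longest path. The refutation is \emph{tree-like} if $G$ is a tree. It is a \emph{$\sem(\calF)$ refutation} if all lines at non-sources lie in~$\calF$.

\subsection{Decision Trees}

We use the standard balancing of tree-like proofs. A query to a node of $G$ asks whether the assignment belongs to the line at that node.

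\begin{lemma}\label{lem:balance}
For every tree $G$ with $L$ nodes there is a decision tree $\calT$ querying nodes of $G$, with $L$ leaves and depth at most $3\log L$, such that the following holds. For every refutation of a formula $A$ on $G$, the set of assignments reaching any given leaf of $\calT$ is contained in an axiom of~$A$.
\end{lemma}

\begin{proof}
Maintain a subtree of $G$ whose top line contains the assignment, while the lines of all premises missing from the subtree do not. Query a node that splits the subtree into two parts, each with at most $3/4$ of its nodes. Keep the part rooted at this node if the answer is yes, and the other part otherwise. When one node remains, either it is a source or no assignment is consistent with the answers. The choice of queries depends only on~$G$.
\end{proof}

\subsection{Clique Formulas}

Let $N$ be a power of two and $k=4\log N$. For a $k$-partite graph $H$ with blocks of size $N$, the \emph{clique formula} has a variable $x_v$ for each vertex. It has a clause $\bar x_u\vee\bar x_v$ for each pair of distinct non-adjacent vertices, and a clause $\bigvee_{v\in U}x_v$ for each block~$U$. If every edge between different blocks is present independently with probability $1/2$, then the formula is asymptotically almost surely unsatisfiable. We need the following special case of the main theorem of~\cite{dREGR26}.

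\begin{theorem}[{\cite[Theorem 4.1]{dREGR26}}]\label{thm:source}
Fix $\eps>0$ and families $\calF$ with $|\calF|\le\exp(N^{2-\eps})$. Asymptotically almost surely, every tree-like $\sem(\calF)$ refutation of the clique formula of such a random graph has length $N^{\Omega(\log N)}$.
\end{theorem}

\section{Refutation Schemes}\label{sec:schemes}

\begin{definition}[Scheme]
A \emph{scheme} for a finite family $\calA$ of unsatisfiable $n$-variate formulas consists of a dag $G$ and, for each $A\in\calA$, a distribution over refutations $\pi$ of $A$ on~$G$. Its length and depth are those of $G$, and it is \emph{tree-like} if $G$ is a tree. It has \emph{line count} at most $K$ if every set $I$ of nodes satisfies
\[
\Lambda(I):=\sum_g\max_{A\in\calA}\Pr[\pi_I=g\mid A]\le K^{|I|}.
\]
\end{definition}

The next two lemmas justify the definition. Union bounds remain valid for schemes, and schemes generalize the systems $\sem(\calF)$.

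\begin{lemma}
Draw $A$ from any distribution on $\calA$, and then draw $\pi$ from the scheme. For every set $R$ of pairs,
$\Pr[(A,\pi_I)\in R]\le\Lambda(I)\cdot\max_g\Pr[(A,g)\in R]$.
\end{lemma}

\begin{proof}
The left-hand side is $\sum_g\sum_{A:(A,g)\in R}\Pr[A]\Pr[\pi_I=g\mid A]$. Bound the last factor by its maximum over~$A$.
\end{proof}

\begin{lemma}
Suppose that every $A\in\calA$ consists of $m$ clauses from a set of size $M$ and has a $\sem(\calF)$ refutation of length at most $L$. Then $\calA$ has a scheme of length $O(L(L+m))$ and line count $|\calF|+M+1$.
\end{lemma}

\begin{proof}
Take $m$ sources and $L$ further nodes, called slots. Each slot has two premises, and each of these is the root of a binary tree whose leaves are the sources and the earlier slots. Place the derived lines of the refutation in the slots in order, repeating the last line if necessary. Copy each premise along the path that connects it to the slot using it, and put the empty line everywhere else. The scheme is deterministic and uses only axioms, lines of $\calF$, and the empty line.
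\end{proof}

For trees there is a converse. The proof uses rejection sampling from shared lists, as in message compression~\cite{HJMR10}.

\begin{theorem}\label{thm:round}
Let $L,K\ge2$. If $\calA$ has a tree-like scheme of length $L$ and line count $K$, then there is a family $\calF$ with
\[
\log|\calF|=O\bigl(\log^2L\cdot\log K+\log\log(4|\calA|)\bigr)
\]
such that every $A\in\calA$ has a tree-like $\sem(\calF)$ refutation of length at most $3L$.
\end{theorem}

\begin{proof}
Let $\calT$ be the decision tree of Lemma~\ref{lem:balance}, and let $d\le3\log L$ be its depth. For an internal node $\nu$ of $\calT$, let $P^A_\nu(g,f)$ be the probability, given $A$, that the tuple of lines queried strictly above $\nu$ is $g$ and the line queried at $\nu$ is~$f$. Put
\[
\Lambda_\nu=\sum_{g,f}\max_AP^A_\nu(g,f)\le K^d,
\qquad
R_\nu(g,f)=\frac{1}{\Lambda_\nu}\max_AP^A_\nu(g,f).
\]
Then $R_\nu$ is a probability distribution that does not depend on $A$. For every $\nu$ and every $g$ with $R_\nu(g)>0$, draw an infinite list of independent lines from $R_\nu(\cdot\mid g)$.

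Given $A$, choose a line for each internal node of $\calT$, starting at the root. Suppose that $g$ has been chosen above $\nu$, and let $\theta=\Lambda_\nu R_\nu(g)/P^A_\nu(g)$. Then $P^A_\nu(f\mid g)\le\theta R_\nu(f\mid g)$ for all~$f$. Go through the list for $(\nu,g)$, accept an entry $f$ with probability $P^A_\nu(f\mid g)/(\theta R_\nu(f\mid g))$, and choose the first accepted entry.

The chosen line has distribution $P^A_\nu(\cdot\mid g)$. By induction, the lines chosen on the path to $\nu$ have distribution $P^A_\nu$. Given $g$, the position of the chosen entry in its list has expectation $\theta$, so its overall expectation is at most $\sum_g\Lambda_\nu R_\nu(g)\le K^d$. By Markov's inequality, with probability at least $1/2$ all positions are at most $J=\lceil2LK^d\rceil$.

For each node $\nu$ of $\calT$, let $Q_\nu$ be the set of assignments that reach it under the chosen lines. The lines on any one path occur together in some refutation of $A$, so the set at each leaf is contained in an axiom of $A$. The set at the root is $\{0,1\}^n$, and the set at an internal node is the union of the sets at its children. Attaching an axiom to each leaf gives a tree-like refutation of length at most $3L$.

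For fixed lists, at most $2LJ^d$ sets $Q_\nu$ can arise from positions at most $J$. Let $\calF$ be the union of these collections over $\lceil\log|\calA|\rceil+1$ independent draws of the lists. Each $A$ fails in all draws with probability less than $1/|\calA|$, so some outcome works for all of~$\calA$.
\end{proof}

\section{Upper Bounds for Dag-Like Schemes}\label{sec:results}

We now state our main theorem. Its proof is deferred to Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $n,m,r\ge1$ and $0<\eps<1$, and put $\tau=n+\log(1/\eps)$. The family of all unsatisfiable $n$-variate formulas $(C_1,\dots,C_m)$ has a scheme of length $O(m^3r^4\tau)$ and depth $O(m\tau\log(2mr))$ whose dag contains a set $D$ of nodes with the following properties.
\begin{enumerate}
\item For every formula, with probability at least $1-\eps$ all lines at nodes of $D$ are empty.
\item For every set $I$ of at most $r$ nodes outside $D$ there is a set of at most $|I|$ indices such that the distribution of $\pi_I$ depends only on the clauses with these indices. If $I$ consists of a single node that is not a source, then no index is needed.
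\end{enumerate}
\end{theorem}

The formal version of Theorem~\ref{thm:main-informal} follows.

\begin{corollary}\label{cor:count}
Let $\calC$ be a set of $M$ clauses over $n$ variables, and let $\calA$ be any family of unsatisfiable formulas consisting of $m$ clauses from $\calC$. Then $\calA$ has a scheme of length $O(m^8n)$ and line count $M+1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $r=m$ and $\eps=M^{-m}/2$. Since $M\le3^n$, the length is $O(m^8n)$. Every set $I$ satisfies $\Lambda(I)\le|\calA|\le M^m$, so we may assume $1\le|I|\le m$. Let $I'=I\setminus D$. Then $\Pr[\pi_I=g\mid A]$ is at most
\[
\mathbf 1[g\text{ is empty on }I\cap D]\cdot\Pr[\pi_{I'}=g_{I'}\mid A]
+\Pr[\pi_I=g\text{ and some line in $D$ is non-empty}\mid A].
\]
As $A$ varies, $\pi_{I'}$ has at most $M^{|I|}$ different distributions. The first term therefore contributes at most $M^{|I|}$ to $\Lambda(I)$. The second contributes at most $|\calA|\eps\le1$. Hence $\Lambda(I)\le M^{|I|}+1\le(M+1)^{|I|}$.
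\end{proof}

For clique formulas we can now compare the two kinds of schemes directly.

\begin{corollary}
Fix $\eps>0$ and let $\calA$ be the family of unsatisfiable clique formulas with block size~$N$. Then $\calA$ has a dag-like scheme of length $\poly(N)$ and line count $O(N^2\log^2N)$. Every tree-like scheme for $\calA$ of line count at most $\exp(N^{2-\eps})$ has length $N^{\Omega(\log N)}$.
\end{corollary}

\begin{proof}
There are $M=O(k^2N^2)$ possible clauses. Pad each formula to $M$ clauses by repetition and apply Corollary~\ref{cor:count}. For the lower bound, consider a tree-like scheme of length $L\le N^{\log N}$. Theorem~\ref{thm:round} gives a family $\calF$ with $|\calF|\le\exp(N^{2-\eps/2})$ over which all formulas in $\calA$ have tree-like refutations of length at most $3L$. Now apply Theorem~\ref{thm:source}.
\end{proof}

\section{Hiding the Falsified Clause}\label{sec:proof}

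This section is devoted to Theorem~\ref{thm:main}. We decide, independently for each assignment $x$, which lines contain it. The dag is divided into layers of cells, and the layers are labelled cyclically by the clauses. For a given $x$, some number $y_t$ of randomly placed cells of layer $t$ are \emph{active}, and they all point to one active cell of the next layer. Activity may stop after a layer only if $x$ falsifies the clause of that layer.

Two facts make this work. First, the distribution of any $r$ lines at $x$ is a polynomial of low degree in each $y_t$. Second, the numbers $y_t$ can be chosen so that activity almost always stops at a layer of a prescribed clause, while the expectation of such a polynomial does not depend on which clause is prescribed. The second fact is the following lemma.

\begin{lemma}\label{lem:counts}
Let $m,r,T\ge1$ and $W\ge224mr^2$ be integers. There are distributions $\mu_1,\dots,\mu_m$ on sequences $y\in\{0,\dots,W\}^T$ such that
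\begin{enumerate}
\item every $y$ in the support of $\mu_j$ has $y_1>0$, and has $y_t>0=y_{t+1}$ only if $t\equiv j\pmod m$,
\item $\Pr_{\mu_j}[y_T>0]\le8e^{-(T-1)/(4m)}$, and
\item for all real polynomials $q_1,\dots,q_T$ of degree at most $r$, the value $\E_{\mu_j}\prod_tq_t(y_t)$ does not depend on~$j$.
\end{enumerate}
\end{lemma}

\paragraph{Organization.} In Section~\ref{sec:construction} we construct the scheme and prove Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:counts} and a lemma on local views. We prove the latter in Section~\ref{sec:views}, and Lemma~\ref{lem:counts} in Section~\ref{sec:chain}.

\subsection{The Scheme and Proof of the Main Theorem}\label{sec:construction}

Let $W$ be the least power of two with $W\ge224mr^2$, and let $T=1+\lceil4m\ln(2^{n+3}/\eps)\rceil$. For $t\ge1$ let $\kappa(t)\in[m]$ be the index congruent to $t$ modulo~$m$.

\paragraph{The dag.} There are $m$ sources, the $i$th carrying the axiom of $C_i$. Layer $0$ has one cell, and each of the layers $1,\dots,T$ has cells $1,\dots,W$.
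\begin{itemize}
\item A cell $v$ of layer $t<T$ owns a node $(t,v,J)$ for every dyadic interval $J\subseteq[W]$. Its \emph{main node} is $(t,v,[W])$.
\item If $|J|>1$, the premises of $(t,v,J)$ are the nodes for the two halves of~$J$.
\item The premises of $(t,v,\{w\})$ are the main node of cell $w$ in layer $t+1$ and, if $t\ge1$, the source $\kappa(t)$.
\item A cell of layer $T$ owns only its main node, whose premise is $d_1$.
\item The set $D$ consists of nodes $d_1,\dots,d_m$. The premises of $d_i$ are the $i$th source and, if $i<m$, the node $d_{i+1}$.
\end{itemize}
The sink is the main node of layer~$0$. The length is $O(TW^2)$ and the depth is $O(T\log W+m)$, as required.

\paragraph{The lines.} Fix an unsatisfiable formula. For each assignment $x$ perform the following experiment, with independent randomness for different~$x$. Call a layer $t$ with $1\le t<T$ \emph{cut} if $x$ falsifies $C_{\kappa(t)}$. Let $j$ be the least index of a clause falsified by $x$, and draw $y\sim\mu_j$.

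For each $t\in[T]$ order the cells of layer $t$ uniformly at random. The first $y_t$ cells are \emph{active}, and the first cell is the \emph{hub}. The cell of layer $0$ is always active. For $t<T$, the \emph{target} of layer $t$ is the hub of layer $t+1$ if layer $t$ is not cut. If layer $t$ is cut, the target is an independent uniform element of~$[W]$. We put $x$ into
\begin{itemize}
\item the line at $(t,v,J)$ if $v$ is active and the target of layer $t$ lies in $J$,
\item the line at the main node of a cell of layer $T$ if that cell is active, and
\item the line at $d_i$ if $y_T>0$ and $x$ falsifies one of $C_i,\dots,C_m$.
\end{itemize}

The result is always a refutation. The sink contains every $x$. The inferences at nodes with $|J|>1$ and at the nodes of $D$ are clearly sound. Those in layer $T$ are sound because $x$ falsifies some clause. Finally, suppose that $x$ lies in the line at $(t,v,\{w\})$. If layer $t$ is cut, then $x$ lies in the axiom $\kappa(t)$. Otherwise $w$ is the hub of layer $t+1$, and either $t=0$, or $y_t>0$ and $t\not\equiv j$. In both cases $y_{t+1}>0$ by Lemma~\ref{lem:counts}(1), so $w$ is active.

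\paragraph{Views.} Let $I$ be a set of at most $r$ nodes owned by cells, and let $I_t$ be the set of cells in layer $t$ that own a node of $I$. The \emph{view} of $I$ at $x$ consists of the sets $a_t\subseteq I_t$ of active cells, together with the targets $p_t$ of those layers $t<T$ with $a_t\ne\emptyset$. The view determines which lines at $I$ contain~$x$.

\begin{lemma}\label{lem:views}
For every possible view there are polynomials $q_1,\dots,q_T$ of degree at most $r$ such that, for all $y$ in the support of $\mu_j$, the view has probability $\prod_tq_t(y_t)$ given $y$. These polynomials depend on $x$ and the formula only through which of the layers $t\ge1$ with $I_t\neq\emptyset$ and $I_{t+1}\ne\emptyset$ are cut.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lines in $D$ are empty unless $y_T>0$ for some $x$. By Lemma~\ref{lem:counts}(2) this has probability at most $2^n\cdot8e^{-(T-1)/(4m)}\le\eps$.

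Now let $I$ be a set of at most $r$ nodes owned by cells. By Lemma~\ref{lem:views} and Lemma~\ref{lem:counts}(3), the distribution of the view at $x$ does not depend on $j$. It is thus determined by $x$ and the clauses $C_{\kappa(t)}$ for those $t\ge1$ with $I_t\neq\emptyset$ and $I_{t+1}\ne\emptyset$. There are at most $|I|$ such $t$, and none if $|I|=1$. The experiments for different $x$ are independent, so the same clauses determine the distribution of the tuple $\pi_I$. Each source added to $I$ requires at most one more clause.
\end{proof}

\subsection{Views Are Polynomial in the Counts}\label{sec:views}

\begin{proof}[Proof of Lemma~\ref{lem:views}]
Fix a view $(a_t,p_t)_t$. For $t\in[T]$ let $\mathcal E_t$ be the following event: the active cells in $I_t$ are exactly $a_t$ and, if $a_{t-1}\ne\emptyset$, the target of layer $t-1$ is $p_{t-1}$. The view occurs if and only if all the $\mathcal E_t$ do. Given $y$, these events are independent.

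Call layer $t$ \emph{pinned} if $a_{t-1}\ne\emptyset$ and layer $t-1$ is not cut. If $t$ is not pinned, put
\[
q_t(u)=\omega\cdot\frac{(u)_{|a_t|}\,(W-u)_{|I_t\setminus a_t|}}{(W)_{|I_t|}},
\]
where $\omega=1/W$ if $a_{t-1}\ne\emptyset$ and $\omega=1$ otherwise. Then $\Pr[\mathcal E_t\mid y]=q_t(y_t)$.

If $t$ is pinned, write $p=p_{t-1}$. Put $q_t=0$ if $p\in I_t\setminus a_t$, and otherwise put
\[
q_t(u)=\frac1W\cdot\frac{(u-1)_{|a_t\setminus\{p\}|}\,(W-u)_{|I_t\setminus a_t|}}{(W-1)_{|I_t\setminus\{p\}|}}.
\]
If $y_t>0$, then the hub is active, and the other active cells form a uniform $(y_t-1)$-subset of the remaining cells. So again $\Pr[\mathcal E_t\mid y]=q_t(y_t)$.

This proves the product formula unless some pinned layer $t$ has $y_t=0$. In that case take the least such $t$. We have $t\ge2$ because $y_1>0$. Layer $t-1$ is not cut, so $t-1\not\equiv j$, and Lemma~\ref{lem:counts}(1) gives $y_{t-1}=0$. By minimality, layer $t-1$ is not pinned. Since $a_{t-1}\ne\emptyset$, both $\Pr[\mathcal E_{t-1}\mid y]$ and $q_{t-1}(y_{t-1})$ vanish, and the product formula holds here as well.

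Each $q_t$ has degree at most $|I_t|\le r$. Whether layer $t-1$ is cut has no effect on $q_t$ if $I_{t-1}=\emptyset$. It also has no effect if $I_t=\emptyset$, since both formulas then give the same constant.
\end{proof}

\subsection{The Distribution of the Counts}\label{sec:chain}

We first show that a positive count can imitate the count zero. This is a version of the secret sharing scheme of~\cite{BIVW16}, and we include the short proof.

\begin{lemma}\label{lem:interp}
For integers $K\ge2$ and $r\ge1$ there are $0<\eta\le7/K$ and distributions $P,B$ on $[Kr^2]$ such that every polynomial $q$ of degree at most $r$ satisfies
\[
(1+\eta)\,\E_Pq=q(0)+\eta\,\E_Bq .
\]
\end{lemma}

\begin{proof}
Let $u_0=1$ and $u_i=Ki^2$ for $i\in[r]$. Lagrange interpolation gives $q(0)=\sum_i\lambda_iq(u_i)$, where $\lambda_i=\prod_{l\ne i}u_l/(u_l-u_i)$ and $\sum_i\lambda_i=1$. We have $\lambda_0>0$ and $\lambda_1<0$. For $i\ge1$,
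\[
|\lambda_i|=\frac1{Ki^2-1}\prod_{l\in[r]\setminus\{i\}}\frac{l^2}{|l^2-i^2|}
=\frac1{Ki^2-1}\cdot\frac{2\,(r!)^2}{(r-i)!\,(r+i)!}\le\frac4{Ki^2}.
\]
Let $\eta$ be the sum of $|\lambda_i|$ over the negative coefficients, so that $0<\eta\le7/K$. Let $P$ and $B$ be the positive and the negative part of $\lambda$, normalized to have mass one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counts}]
Put $c=1/(4m)$ and $\rho=1-2c$. Apply Lemma~\ref{lem:interp} with $K=224m$, so that $\eta\le c/8$. We generate $y\sim\mu_j$ by a Markov chain with a real state $h_t$, starting from $h_1=2c$. If $h_t=0$, then $y_t=0$ and $h_{t+1}=0$. If $h_t=h>0$, we take one of two steps:
\begin{align*}
&\text{with probability }(1+\eta)(1-h),&&\text{draw }y_t\sim P\text{ and let }\tilde h=\frac{h\rho}{1-h};\\
&\text{with probability }h-\eta(1-h),&&\text{draw }y_t\sim B\text{ and let }\tilde h=\frac{h(c-\eta\rho)}{h-\eta(1-h)}.
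\end{align*}
If $t\not\equiv j\pmod m$, set $h_{t+1}=\tilde h$. If $t\equiv j\pmod m$, set $h_{t+1}=2c$ with probability $\tilde h/(2c)$, and $h_{t+1}=0$ otherwise. We call the latter a \emph{checkpoint}. Note that a checkpoint preserves the expectation of the state.

\emph{The chain is well defined.} We claim that every non-zero state lies in $[c/4,2c]$. For $h$ in this range we have $\eta\le h/2$, so $h-\eta(1-h)\in[h/2,h]$. The two probabilities are thus positive, and they sum to one. A $P$-step gives $\tilde h\in[\rho h,h]$, because $\rho\le1-h$. A $B$-step gives $\tilde h\in[c/2,2c]$. Hence the state never exceeds $2c$.

The state is at least $c/2$ at the start, after a $B$-step, and after surviving a checkpoint. Every other step multiplies it by at least $\rho$, and fewer than $m$ such steps occur in a row. Since $\rho^m\ge1-2cm=1/2$, the claim follows by induction.

\emph{Property 1.} We have $y_t>0$ exactly when $h_t>0$, and the state can drop to zero only at a checkpoint.

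\emph{Property 2.} From the two steps we get
\[
\E[h_{t+1}\mid h_t=h]=(1+\eta)h\rho+h(c-\eta\rho)=(1-c)h .
\]
Therefore $\Pr[h_T>0]\le\E[h_T]/(c/4)=8(1-c)^{T-1}\le8e^{-(T-1)/(4m)}$.

\emph{Property 3.} We show by downward induction on $t$ that there are reals $\alpha_t,\beta_t$, independent of $j$, such that for every possible state $h$, including $h=0$,
\begin{equation}\label{eq:affine}
\E\Bigl[\,\prod_{s\ge t}q_s(y_s)\Bigm|h_t=h\Bigr]=\alpha_t+h\beta_t .
\end{equation}
For $t=T+1$ take $\alpha_t=1$ and $\beta_t=0$. For $t\le T$ write $\alpha=\alpha_{t+1}$, $\beta=\beta_{t+1}$, $o=q_t(0)$ and $b=\E_Bq_t$. If $h=0$, the left-hand side of~\eqref{eq:affine} is $o\alpha$.

Now let $h>0$. The expression for $t+1$ is affine in the state, so a checkpoint does not change its expectation and we may evaluate it at $\tilde h$. By Lemma~\ref{lem:interp} we have $(1+\eta)\E_Pq_t=o+\eta b$. The left-hand side of~\eqref{eq:affine} therefore equals
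\begin{align*}
&(o+\eta b)\bigl((1-h)\alpha+h\rho\beta\bigr)+b\bigl((h-\eta(1-h))\alpha+h(c-\eta\rho)\beta\bigr)\\
&\qquad=o\alpha+h\bigl((b-o)\alpha+(o\rho+bc)\beta\bigr).
\end{align*}
This is affine in $h$, agrees with the value at $h=0$, and does not involve $j$. Taking $t=1$ completes the proof.
\end{proof}

\section{Tree-Like Semantic Systems Do Not Simulate Resolution}\label{sec:sep}

In the \emph{pebble game} on a dag one may place a pebble on a vertex whose predecessors all carry pebbles, and one may remove any pebble. Paul, Tarjan and Celoni~\cite{PTC77} constructed, for infinitely many $V$, a dag with $V$ vertices and in-degree at most $2$ containing a vertex $s$ that cannot be pebbled with $\Delta=\Omega(V/\log V)$ pebbles. Its \emph{pebbling formula} has the clause $\bar z_s$ and, for every vertex $v$, the clause $z_v\vee\bigvee_{u\in\pred(v)}\bar z_u$.

Fix a constant $c\ge1$ and let $b$ be the least power of two with $b\ge V^{2c+10}$. Introduce for each vertex $v$ a pointer $x_v\in[b]$, encoded in binary, for a total of $n=V\log b$ variables. Let $N_{v,a}$ be the clause that is false exactly when $x_v=a$.

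For a table $y\in\{0,1\}^{V\times b}$ we define a formula $A_y$. For each pebbling clause $C$ and each choice of values $a_v$ such that setting $z_v=y_{v,a_v}$ falsifies $C$, it contains the clause $\bigvee_{v:\,z_v\in\mathrm{Vars}(C)}N_{v,a_v}$. We write $y[x]=(y_{v,x_v})_v$.

\begin{theorem}\label{thm:sep}
Every $A_y$ has a resolution refutation of length $O(Vb^3)=\poly(n)$ and width $O(\log n)$. If $|\calF|\le\exp(n^c)$ and $y$ is uniformly random, then asymptotically almost surely every tree-like $\sem(\calF)$ refutation of $A_y$ has length $2^{\Omega(n/\log n)}$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} In topological order we derive $N_{v,a}$, or a subclause of it, for all $v$ and $a$ with $y_{v,a}=0$. Suppose that $v$ has predecessors $u,w$; the other cases are simpler. For all $a',a''\in[b]$ we already have a subclause of $N_{u,a'}\vee N_{w,a''}\vee N_{v,a}$. It is an axiom if $y_{u,a'}=y_{w,a''}=1$, and otherwise it was derived earlier. Resolving over the bits of $x_u$ and $x_w$ takes at most $b^2$ steps. The clauses $N_{s,a}$ with $y_{s,a}=1$ are axioms, so $b$ further steps yield the empty clause.

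\emph{The pseudo-measure.} Following~\cite{dRMNR21}, let $\calU$ be the family of pebble configurations reachable from $\emptyset$ with at most $\Delta$ pebbles when removing a pebble also requires all predecessors to be pebbled. Every move of this game can be undone, and no member of $\calU$ contains~$s$. Define a linear functional on functions of $z$ by $\lambda(\prod_{u\in U}z_u)=\mathbf 1[U\in\calU]$.

Let $\iota_C$ be the indicator that the pebbling clause $C$ is false, and let $\chi_S=\prod_{v\in S}(1-2z_v)$. Expanding into monomials gives
\[
\lambda(1)=1,\qquad|\lambda(\chi_S)|\le3^{|S|},\qquad|\lambda(\iota_C\chi_S)|\le2\cdot3^{|S|}.
\]
Moreover, $\lambda(\iota_C\chi_S)=0$ whenever $|S|\le\Delta-3$. For $C=\bar z_s$ this holds because no member of $\calU$ contains~$s$. For the clause of a vertex $v$ and any $U\subseteq S$, the configurations $U\cup\pred(v)$ and $U\cup\pred(v)\cup\{v\}$ are equal or one move apart, so both or neither lie in~$\calU$.

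Let $\varphi=\sum_S\lambda(\chi_S)\chi_S$, so that $\varphi\iota_C=\sum_S\lambda(\iota_C\chi_S)\chi_S$. For $Q\subseteq[b]^V$ put
\[
\mu_y(Q)=b^{-V}\sum_{x\in Q}\varphi(y[x]),
\qquad
Z_{Q,C}(y)=b^{-V}\sum_{x\in Q}(\varphi\iota_C)(y[x]).
\]
If $Q$ is contained in an axiom of $A_y$ that arises from $C$, then $\mu_y(Q)=Z_{Q,C}(y)$.

\emph{Concentration.} Fix $Q$ and $S$. The function $b^{-V}\sum_{x\in Q}\chi_S(y[x])$ is a polynomial of degree $|S|$ in the signs $(-1)^{y_{v,a}}$. Its coefficients lie in $[0,b^{-|S|}]$ and sum to at most one, so its $2$-norm is at most $b^{-|S|/2}$. For $q=\sqrt b$, hypercontractivity bounds its $q$-norm by $b^{-|S|/4}$.

Put $\gamma=b^{-1/8}$ and $\delta=\gamma^{\Delta-2}$. For large $V$ we have $3Vb^{-1/4}\le\gamma/2$. Summing over $S$ gives
\[
\|Z_{Q,C}\|_q\le2\sum_{i\ge\Delta-2}(\gamma/2)^i\le\delta,
\qquad
\bigl\|\mu_y([b]^V)-1\bigr\|_q\le\sum_{i\ge1}(\gamma/2)^i\le\frac14 .
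\]
By Markov's inequality, each of the events $|Z_{Q,C}|>2\delta$ and $\mu_y([b]^V)<1/2$ has probability at most $2^{-q}$.

\emph{Lower bound.} Let $\mathcal Q$ consist of all intersections of at most $3n$ sets, each of which is a line of $\calF$, a possible axiom, or the complement of one of these. Then $|\mathcal Q|\le\exp(O(n^{c+1}))$, whereas $q\ge n^{c+2}$. So asymptotically almost surely $\mu_y([b]^V)\ge1/2$, and $|Z_{Q,C}(y)|\le2\delta$ for all $Q\in\mathcal Q$ and all~$C$.

For such $y$, consider a tree-like $\sem(\calF)$ refutation of length $L\le2^n$. Lemma~\ref{lem:balance} partitions $[b]^V$ into $L$ sets from $\mathcal Q$, each contained in an axiom. Since $\mu_y$ is additive, $1/2\le2\delta L$. Hence $L\ge b^{(\Delta-2)/8}/4=2^{\Omega(n/\log n)}$.
\end{proof}

There are $\exp(O(t\log t))$ Boolean formulas of size at most $t\ge n$. So Theorem~\ref{thm:sep}, applied with $c+1$ in place of $c$, also gives the separation for Frege systems stated in the introduction.

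\section{Concluding Remarks}\label{sec:conclusion}

Bounding the number of lines and bounding their leakage are nearly equivalent restrictions on tree-like refutations. For dag-like refutations the second restriction leaves every unsatisfiable formula easy. A general lower bound for dag-like $\sem(\calF)$ must therefore use more than what tuples of lines reveal about the formula. One property that our scheme lacks is that the very same line recurs in the refutations of many different formulas. Can this property be exploited? We have no reason to think that our scheme can be derandomized. The proof of Theorem~\ref{thm:round} does not apply, since it fixes the lines one path at a time.

For formulas with $O(n)$ clauses, $r=n$ and $\eps=2^{-n}$, the scheme of Theorem~\ref{thm:main} has depth $O(n^2\log n)$. Nearly quadratic depth is also how far the lower bounds for resolution over parities in~\cite{BC25,BI25} reach, before the algebraic argument of~\cite{Bra26} removed the depth restriction. We have not shown that these arguments extend to schemes, and it would be interesting to know whether this explains the coincidence.

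\end{document}
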